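# Which dimension does a monomial order measure?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coquand and Lombardi characterized the Krull dimension of a commutative ring by algebraic identities governed by the lexicographic order. We determine what the corresponding identities measure for every rational monomial order and every commutative ring. We classify rational orders by what they measure: in 1, 2, 3, 4, 5, 6 variables there are 1, 2, 5, 14, 43, 143 classes. We also characterize dim R[T₁,…,T_k], for every k, by identities in R itself.

## 1. Introduction

Rings are commutative with 1. Let ≺ be a monomial order on n ≥ 1 variables, extended to a total order on the vector space ℚⁿ. A sequence a = (a₁,…,aₙ) in a ring R is **≺-dependent** if some monomial a^m lies in the ideal generated by the monomials a^{m′} with m′ ≻ m. Equivalently, a is a zero of a polynomial over R whose least monomial has coefficient 1. We write **Ind_≺(R)** for the statement that R contains a ≺-independent sequence.

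The order is **rational** if there is M ∈ GLₙ(ℚ) such that u ≻ 0 exactly when the first nonzero entry of Mu is positive. It is then **graded** if all entries of the first row of M are positive.

The valuative dimension dim_v of a domain is the supremum of the Krull dimensions of its valuation overrings. For any ring, dim_v R is the supremum of dim_v R/𝔭 over all primes 𝔭.

### Previous results

- Coquand and Lombardi [CL, §1.3], and Lombardi [L], proved that Ind_lex(R) holds if and only if dim R ≥ n. They call lex-independent sequences *pseudo regular*.
- Kemper and Trung [KT, Theorem 2.7] proved the same equivalence for every monomial order when R is Noetherian.
- Kemper and Yengui [KY, Theorems 4 and 6] proved, for arbitrary R and rational ≺, that

  dim R ≥ n ⟹ Ind_≺(R) ⟹ dim_v R ≥ n.

  They showed that the second implication is an equivalence for graded rational orders; see [LNY] for a constructive treatment. They also showed that in two variables only lexicographic orders measure Krull dimension, and that both implications can fail for irrational orders.

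For n ≥ 3 there are rational orders that are neither lexicographic nor graded, such as the usual block elimination orders. To my knowledge, only the two implications above were known for these orders over arbitrary rings.

### New results

Fix a rational order with matrix M. The **level** λ(u) of a nonzero u ∈ ℚⁿ is the position of the first nonzero entry of Mu, and λ(0) = ∞. Levels do not depend on M, because λ(u) < λ(u′) means that |u| ≻ c|u′| for all c ∈ ℕ.

Let 1 = m₁ < … < m_r be the distinct levels of the standard basis vectors e₁,…,eₙ, and put m_{r+1} = n+1. Define

U_t = span{e_i : λ(e_i) ≥ m_t} ⊆ D_t = {u : λ(u) ≥ m_t}  (1 ≤ t ≤ r+1),

**ρ_{ij} = dim U_i/(U_i ∩ D_{j+1})**  (1 ≤ i ≤ j ≤ r).

Thus ρ_{ij} is the rank of the submatrix of M formed by rows m_i,…,m_{j+1}−1 and the columns of levels m_i,…,m_j. Note that ρ_{tt} ≥ 1 and ρ_{1r} = n.

For primes 𝔭 ⊆ 𝔮 of R, put d(𝔭,𝔮) = dim_v (R/𝔭)_𝔮 ∈ ℕ ∪ {∞}.

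**Theorem A.** *Let ≺ be a rational monomial order and R any ring. Then Ind_≺(R) holds if and only if there are primes 𝔭₁ ⊆ … ⊆ 𝔭_{r+1} of R such that*

d(𝔭_i,𝔭_{i+1}) + … + d(𝔭_j,𝔭_{j+1}) ≥ ρ_{ij} *for all* 1 ≤ i ≤ j ≤ r.

For lex we have r = n and ρ_{ij} = j−i+1. Since d(𝔭,𝔮) ≥ 1 exactly when 𝔭 ≠ 𝔮, this case is the Coquand–Lombardi theorem. The case r = 1 is the Kemper–Yengui theorem. The cases 1 < r < n are new.

A *composition* of n is a list of positive integers with sum n. A composition γ *refines* β if β is obtained by summing consecutive groups of parts of γ; we allow γ = β. Let C(≺) be the set of compositions β = (β₁,…,β_r) of n such that β_i + … + β_j ≥ ρ_{ij} for all i ≤ j. Call two orders *equivalent* if they define the same property Ind on all rings.

**Theorem B.** *Let ≺ and ≺′ be monomial orders on n variables.*

1. *If both are rational, then Ind_≺ implies Ind_≺′ for all rings if and only if every element of C(≺) refines an element of C(≺′).*
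2. *Two rational orders are equivalent if and only if they have the same r and the same ranks ρ_{ij}. The number of equivalence classes of rational orders is*
$$\sum_{r=1}^{n}\binom{n-1+\binom r2}{\,n-r\,}=1,\ 2,\ 5,\ 14,\ 43,\ 143,\ 510,\ \dots$$
3. *If exactly one of the two orders is rational, then neither of Ind_≺ and Ind_≺′ implies the other. For n ≥ 2 the irrational orders form continuum many classes.*
4. *Ind_≺(R) is equivalent to dim R ≥ n for all R if and only if ≺ is lexicographic after permuting the variables. It is equivalent to dim_v R ≥ n for all R if and only if ≺ is rational and graded.*

For a composition β of n, the **block order** ≺_β divides the variables into consecutive blocks of sizes β₁, β₂, …. It compares monomials block by block, using the graded lexicographic order in each block.

**Theorem C.** *Let n ≥ 1 and k ≥ 0. For any ring R the following are equivalent:*

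- *dim R[T₁,…,T_k] < n+k;*
- *every sequence of n elements of R is ≺_β-dependent, for every composition β of n with all parts at most k+1.*

*This family of orders can be replaced by a single monomial order on n variables, independent of R, if and only if k = 0 or k ≥ n−2.*

The case k = 0 is the Coquand–Lombardi theorem. The case k ≥ n−1 follows from [KY] and classical facts (see [LNY, Theorem 1.1]). The range 1 ≤ k ≤ n−2 is new.

**Corollary D.** *If R ⊆ S is an integral extension and ≺ is rational, then Ind_≺(R) and Ind_≺(S) are equivalent.*

The lexicographic case of this corollary is in [CL, §4.2].

**Example.** The five classes of rational orders in three variables are as follows.

| Order | C(≺) | Meaning of Ind_≺(R) |
|---|---|---|
| lexicographic | (1,1,1) | dim R ≥ 3 |
| block order (1,2) | (1,2) | some chain 𝔭₁ ⊊ 𝔭₂ ⊊ 𝔭₃ has d(𝔭₂,𝔭₃) ≥ 2 |
| block order (2,1) | (2,1) | some chain 𝔭₁ ⊊ 𝔭₂ ⊊ 𝔭₃ has d(𝔭₁,𝔭₂) ≥ 2 |
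| rows (1,1,0), (0,0,1), (1,0,0) | (1,2), (2,1) | dim R[T] ≥ 4 |
| graded | (3) | dim_v R ≥ 3 |

The dependence conditions are as elementary as those of [CL], but our proofs use classical mathematics. For irrational orders we prove a valuative criterion (Proposition 1) and the assertions above, but not a full classification.

## 2. Valuations

We write κ(·) for residue fields and Γ_W for the value group of a valuation ring W. We use extension and composition of valuations, and the following standard facts [B, Ch. VI, §§1 and 10].

**(V1)** If I is a proper ideal of a subring A of a field L, then some valuation ring of L contains A and has I in its maximal ideal.

**(V2)** Let W be a valuation ring of L, let K be a subfield of L, and put V = W ∩ K and e = dim_ℚ (Γ_W/Γ_V)⊗ℚ. Then

e + trdeg(κ(W)/κ(V)) ≤ trdeg(L/K) and dim W ≤ dim V + e.

We also need the following observation.

**(V3)** If a valuation overring W dominates a local domain A, then dim_v A ≥ dim W + trdeg(κ(W)/κ(A)).

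Indeed, for each finite e ≤ trdeg(κ(W)/κ(A)), the field κ(W) has a valuation ring of dimension at least e containing κ(A). Its preimage in W is a valuation overring of A of dimension at least dim W + e.

A *nonnegative valuation on R* will mean the map v: R → Γ ∪ {∞} induced by a homomorphism from R to a valuation domain.

**Proposition 1.** *Let ≺ be any monomial order. A sequence a is ≺-independent if and only if there is a nonnegative valuation v on R such that all v(a_i) are finite and Σ u_i v(a_i) > 0 for every u ∈ ℤⁿ with u ≻ 0.*

*Proof.* Let S be the set of elements of the form a^m + Σ_{m′≻m} c_{m′}a^{m′}, with finitely many coefficients c_{m′} ∈ R. Independence means 0 ∉ S. If v exists, such an element has the finite value v(a^m), so it is nonzero.

Conversely, suppose 0 ∉ S. The set S is multiplicative, so, as in [KY, proof of Theorem 6], we may choose a prime 𝔭 disjoint from it. Each a_i lies in S and is therefore nonzero in κ(𝔭).

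Let I ⊆ κ(𝔭) be the R-span of the Laurent monomials a^u with u ≻ 0. It is an ideal of the ring R/𝔭 + I. If 1 ∈ I, clearing denominators gives an element of S ∩ 𝔭. Hence I is proper, and (V1) gives v. ∎

A **step of size b ≥ 1** in R is a pair of primes 𝔭 ⊊ 𝔮 together with a valuation ring W of κ(𝔭) that dominates (R/𝔭)_𝔮 and satisfies

trdeg(κ(W)/κ(𝔮)) ≥ b−1.

A step of size b is also a step of every smaller positive size. A **ladder of type (γ₁,…,γ_s)** is a list of steps (𝔭_h,𝔮_h,W_h) of sizes γ_h such that 𝔮_h ⊆ 𝔭_{h+1} for h < s.

**Lemma 2.** *If d(𝔭,𝔮) ≥ b ≥ 1, then R has a ladder whose primes lie between 𝔭 and 𝔮 and whose type is a composition of b.*

*Proof.* We show by induction on b that a domain A with dim_v A ≥ b has a ladder of total size b. Applying this to (R/𝔭)_𝔮 proves the lemma.

Choose a valuation overring W of A with primes 0 ⊊ 𝔓₁ ⊊ … ⊊ 𝔓_b. The prime 𝔮₁ = 𝔓₁ ∩ A is nonzero, and W_{𝔓₁} dominates A_{𝔮₁}. Put e = trdeg(κ(𝔓₁)/κ(𝔮₁)).

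If e ≥ b−1, then (0,𝔮₁,W_{𝔓₁}) is a step of size b. Otherwise it is a step of size e+1. By (V2), the ring (W/𝔓₁) ∩ κ(𝔮₁) is then a valuation overring of A/𝔮₁ of dimension at least b−1−e ≥ 1. By induction A/𝔮₁ has a ladder of total size b−1−e, which we append to the first step. ∎

## 3. The linear algebra of a rational order

In this section ≺ is rational. Any two flags in a finite-dimensional vector space have a common adapted basis. Choose a basis Z of ℚⁿ such that every U_t and every D_t is spanned by a subset of Z. For z ∈ Z put

i(z) = max{t : z ∈ U_t},  j(z) = max{t : z ∈ D_t}.

Then 1 ≤ i(z) ≤ j(z) ≤ r. Let I(z) be the integer interval [i(z), j(z)]. Counting the basis vectors that lie in U_i but not in D_{j+1} gives

ρ_{ij} = #{z ∈ Z : I(z) ⊆ [i,j]}.  (1)

An *assignment* is a map τ: Z → {1,…,r} with τ(z) ∈ I(z) for all z. Its *type* is the list of fibre sizes (|τ⁻¹(t)|)_t.

**Lemma 3.**

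(a) *C(≺) is the set of types of assignments. In particular, it is nonempty.*

(b) *If d₁,…,d_r ∈ ℕ ∪ {∞} satisfy d_i + … + d_j ≥ ρ_{ij} for all i ≤ j, then some β ∈ C(≺) has β_t ≤ d_t for all t.*

(c) *ρ_{ij} is the minimum of β_i + … + β_j over β ∈ C(≺).*

*Proof.* By (1), the type of any assignment lies in C(≺).

Given d as in (b), replace each ∞ by n and create d_t places labelled t. Allow z to occupy any place whose label is in I(z). For Z′ ⊆ Z, the union of the intervals I(z) with z ∈ Z′ splits into maximal intervals, and each of these I(z) lies in one of them. By (1) and the hypothesis, at least |Z′| places have labels in this union. Hall's marriage theorem therefore gives an assignment of type at most d. This proves (b).

If d ∈ C(≺), this type must equal d, because both have sum n. This proves (a).

For (c), choose τ(z) outside [i,j] whenever possible, and use (1). ∎

For a subspace F ⊆ ℚⁿ, let λ(F) be the least level of an element of F. Call a flag

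ℚⁿ = F₁ ⊋ F₂ ⊋ … ⊋ F_{s+1} = 0

**admissible** if, for every h ≤ s,

- λ(F_h) < λ(F_{h+1}), and
- F_{h+1} contains every e_i of level greater than λ(F_h).

Its *type* is the composition (dim F_h/F_{h+1})_h.

**Lemma 4.** *Every refinement of an element of C(≺) is the type of an admissible flag.*

*Proof.* Let β ∈ C(≺) be the type of the assignment τ, and put F_t = span{z : τ(z) ≥ t}. Then U_t ⊆ F_t ⊆ D_t, so λ(F_t) = m_t for t ≤ r. This flag is admissible and has type β.

It remains to prove the following: given any admissible flag and any integer 0 < d < n, there is an admissible flag whose set of dimensions is that of the given flag together with d. We use induction on d.

We may assume dim F_h > d > dim F_{h+1} for some h. The vectors of F_h of level greater than λ(F_h) form a hyperplane of F_h containing F_{h+1}. Inside this hyperplane choose a d-dimensional subspace F′ containing F_{h+1}. Then

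λ(F_h) < λ(F′) ≤ λ(F_{h+1}).

If λ(F′) < λ(F_{h+1}), insert F′ in the flag. The result is admissible, because F_{h+1} already contains every e_i of level greater than λ(F_h).

If λ(F′) = λ(F_{h+1}), then F_{h+1} ≠ 0. Replace F_{h+1} by F′. This enlarges one subspace and changes no levels, so the flag stays admissible. We have gained the dimension d and lost d′ = dim F_{h+1}, where 0 < d′ < d. The induction hypothesis restores d′. ∎

For an admissible flag, let w_h(u) be the λ(F_h)-th entry of Mu, for u ∈ F_h. The linear form w_h is nonzero and vanishes on F_{h+1}. For u ∈ F_h, the inequality w_h(u) > 0 implies u ≻ 0.

**Lemma 5.** *Given an admissible flag of type γ, there are an integer c > 0 and a basis (f_{h,l}) of ℚⁿ, with 1 ≤ h ≤ s and 1 ≤ l ≤ γ_h, such that:*

- *f_{h,l} ∈ F_h and w_h(f_{h,l}) = 1/c;*
- *every e_i is a linear combination of the f_{h,l} with coefficients in ℕ.*

*Proof.* Put E_h = ⋃_{g≥h} {u ∈ F_g : w_g(u) > 0}. Every e_i lies in E₁. Indeed, if e_i ∈ F_g ∖ F_{g+1}, admissibility forces λ(e_i) = λ(F_g), and then e_i ≻ 0 gives w_g(e_i) > 0.

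We prove the following by descending induction on h.

*For every finite X ⊆ E_h there are vectors f_{g,l} ∈ F_g, for g ≥ h, such that w_g(f_{g,l}) = 1, the f_{g,l} with fixed g map to a basis of F_g/F_{g+1}, and X lies in the nonnegative rational span of all these vectors.*

Let X′ = X ∖ F_{h+1}, so that w_h > 0 on X′. The classes of the vectors u/w_h(u), for u ∈ X′, lie in the affine hyperplane w_h = 1 of F_h/F_{h+1}. Enclose them in a full-dimensional rational simplex in this hyperplane (a point if γ_h = 1). Its vertices form a basis of F_h/F_{h+1}. Lift them to f′₁,…,f′_{γ_h} ∈ F_h. Every u ∈ X′ can then be written as

u = Σ_l c_l f′_l + u′, with c_l ≥ 0, Σ_l c_l = w_h(u), u′ ∈ F_{h+1}.

If h = s, take f_{h,l} = f′_l. Otherwise choose y ∈ F_{h+1} with w_{h+1}(y) so large that w_{h+1}(u′ + w_h(u)y) > 0 for all u ∈ X′. Put f_{h,l} = f′_l − y. Then

u = Σ_l c_l f_{h,l} + (u′ + w_h(u)y).

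Now apply the induction hypothesis to the finite subset of E_{h+1} consisting of X ∩ F_{h+1} and the vectors u′ + w_h(u)y. This completes the induction.

Finally, take h = 1 and X = {e₁,…,eₙ}, and divide all f_{g,l} by a common denominator c of the coefficients. ∎

## 4. Proof of Theorem A

We prove Theorem A together with a third equivalent condition.

**Theorem 6.** *For a rational order ≺ and a ring R, the following are equivalent.*

(a) *Ind_≺(R) holds.*

(b) *R has a chain of primes as in Theorem A.*

(c) *R has a ladder whose type refines an element of C(≺).*

### Proof that (a) implies (b)

Let a be independent and take v as in Proposition 1. After tensoring with ℚ, we may assume that Γ is an ordered ℚ-vector space. The linear map ι: ℚⁿ → Γ with ι(e_i) = v(a_i) is an order embedding.

For t ≤ r choose e_i of level m_t and put

Δ_t = {g ∈ Γ : |g| ≤ c·v(a_i) for some c ∈ ℕ}.

Put Δ_{r+1} = 0. The Δ_t form a decreasing chain of convex subspaces, and ι⁻¹(Δ_t) = D_t. The sets

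𝔭_t = {x ∈ R : v(x) ∉ Δ_t}  (1 ≤ t ≤ r+1)

form an increasing chain of prime ideals. The formula v_t(x/y) = v(x) − v(y), for x,y ∉ 𝔭_t, defines a valuation v_t on κ(𝔭_t).

Let Λ_t ⊆ Δ_t be the ℚ-span of v(R ∖ 𝔭_t), which is also the span of the value group of v_t. Put F_t = ι⁻¹(Λ_t). The Λ_t and F_t decrease with t, and

U_t ⊆ F_t ⊆ D_t.

We claim that

d(𝔭_t,𝔭_{t+1}) ≥ dim F_t/F_{t+1}  (1 ≤ t ≤ r).  (2)

Let W be the valuation ring of κ(𝔭_t) obtained by reducing the values of v_t modulo Δ_{t+1}. It dominates (R/𝔭_t)_{𝔭_{t+1}}.

By Gaussian elimination, F_t has a basis of vectors with distinct levels. Exactly dim F_t/(F_t ∩ D_{t+1}) of them have level less than m_{t+1}. Their images in Γ/Δ_{t+1} are nonzero, belong to Γ_W⊗ℚ, and lie in distinct archimedean classes. Therefore

dim W ≥ dim F_t/(F_t ∩ D_{t+1}).

Next, v_t induces a valuation on κ(W) whose value group spans Λ_t ∩ Δ_{t+1}. Its restriction to κ(𝔭_{t+1}) is v_{t+1}. By (V2),

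trdeg(κ(W)/κ(𝔭_{t+1})) ≥ dim (Λ_t ∩ Δ_{t+1})/Λ_{t+1} ≥ dim (F_t ∩ D_{t+1})/F_{t+1}.

Adding the two estimates and using (V3) proves (2).

Now sum (2) over i ≤ t ≤ j. Since F_{j+1} ⊆ F_i ∩ D_{j+1} and U_i ⊆ F_i, we obtain

Σ_{t=i}^{j} d(𝔭_t,𝔭_{t+1}) ≥ dim F_i/F_{j+1} ≥ dim F_i/(F_i ∩ D_{j+1}) ≥ ρ_{ij}.

### Proof that (b) implies (c)

By Lemma 3(b), some β ∈ C(≺) satisfies β_t ≤ d(𝔭_t,𝔭_{t+1}) for all t. Lemma 2 gives a ladder of total size β_t between 𝔭_t and 𝔭_{t+1}. Concatenate these ladders.

### Proof that (c) implies (a)

Let (𝔭_h,𝔮_h,W_h), for 1 ≤ h ≤ s, be a ladder whose type γ refines an element of C(≺).

For each h put y_{h,1} = 1, and choose units y_{h,2},…,y_{h,γ_h} of W_h whose residues are algebraically independent over κ(𝔮_h). Multiplying a common denominator by an element of 𝔮_h ∖ 𝔭_h, we find x_{h,1} ∈ 𝔮_h ∖ 𝔭_h and further elements x_{h,l} ∈ R such that x_{h,l} = x_{h,1}y_{h,l} in κ(𝔭_h). Write x_h = (x_{h,l})_l, and let Y_h = (Y_{h,l})_l be a corresponding list of indeterminates. These elements have the following property.

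**(∗)** *If all monomials of H ∈ R[Y_h] have degree at least d, and H(x_h) ∈ 𝔭_h, then all coefficients of H in degree d lie in 𝔮_h.*

To see this, divide the equation H(x_h) = 0 in κ(𝔭_h) by x_{h,1}^d, and reduce modulo the maximal ideal of W_h. The degree d part of H, reduced modulo 𝔮_h, then vanishes at the residues of (1,y_{h,2},…,y_{h,γ_h}). Algebraic independence gives (∗).

Choose an admissible flag of type γ by Lemma 4, and a basis (f_{h,l}) by Lemma 5. Order the monomials in Y = (Y₁,…,Y_s) by identifying Y^ν with the vector Σ ν_{h,l}f_{h,l} of (ℚⁿ,≺). Write

e_i = Σ α_{i,h,l} f_{h,l} with α_{i,h,l} ∈ ℕ,

and put a_i = Π x_{h,l}^{α_{i,h,l}} ∈ R. We show that a is ≺-independent. (Monomial substitutions are used in a similar way in [KT] and [KY].)

Suppose P(a) = 0, where the least monomial of P ∈ R[X₁,…,Xₙ] has coefficient 1. The substitution X_i ↦ Π Y_{h,l}^{α_{i,h,l}} is injective and order preserving on monomials. It turns P into a polynomial G(Y) with G(x) = 0 whose least monomial Y₁^{ν₁}⋯Y_s^{ν_s} has coefficient 1.

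Let G_h ∈ R[Y_h,…,Y_s] be the coefficient of Y₁^{ν₁}⋯Y_{h−1}^{ν_{h−1}} in G. Thus G₁ = G and G_{s+1} = 1. The least monomial of G_h is Y_h^{ν_h}⋯Y_s^{ν_s}.

A monomial in Y_h,…,Y_s corresponds to a vector of F_h, and the value of w_h on this vector is 1/c times its degree in Y_h. So among such monomials, smaller degree in Y_h implies a smaller monomial. Hence every monomial of G_h has degree at least |ν_h| in Y_h.

Applying (∗) to H = G_h(Y_h,x_{h+1},…,x_s) with d = |ν_h| gives

G_h(x) ∈ 𝔭_h ⟹ G_{h+1}(x) ∈ 𝔮_h.

Since G₁(x) = 0 and 𝔮_h ⊆ 𝔭_{h+1}, induction yields 1 ∈ 𝔮_s. This is a contradiction. ∎

## 5. Proof of Theorem B

To separate the conditions we use towers of D+M rings, a classical source of examples in dimension theory (see [AG]).

**Lemma 7.** *For every composition β = (β₁,…,β_r) of n there is a domain R_β such that β is the only composition of n that is the type of a ladder of R_β.*

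*Proof.* Put L_{r+1} = A_{r+1} = ℚ. For t = r,…,1, take a new indeterminate x_t and a list y_t of β_t−1 further indeterminates. Define

L_t = L_{t+1}(y_t,x_t),  V_t = L_{t+1}(y_t)[x_t]_{(x_t)},  A_t = A_{t+1} + 𝔪_t,

where 𝔪_t = x_tV_t. Then A_t has fraction field L_t, and A_t/𝔪_t = A_{t+1}. Put R_β = A₁.

If 0 ≠ x ∈ A_t and z ∈ 𝔪_t, then z^c/x ∈ 𝔪_t for large c. So every nonzero prime of A_t contains 𝔪_t. The primes of R_β therefore form a chain 0 = 𝔭₁ ⊊ … ⊊ 𝔭_{r+1} with R_β/𝔭_t = A_t. The steps (𝔭_t,𝔭_{t+1},V_t) form a ladder of type β.

Now let (𝔭_i,𝔭_j,W) be any step, of size b. The maximal ideal of W contains 𝔪_i. If z ∈ L_i ∖ V_i, then z⁻¹ ∈ 𝔪_i, so z ∉ W. Thus W ⊆ V_i, and dim W ≥ 1. If j > i+1, then W and V_i have different centres on A_i, so W ≠ V_i and dim W ≥ 2.

By (V2) with K = ℚ,

dim W + (b−1) + trdeg(L_j/ℚ) ≤ trdeg(L_i/ℚ).

Hence b ≤ β_i + … + β_{j−1}, with strict inequality if j > i+1. A ladder of total size n must therefore consist of all the consecutive steps, with sizes β₁,…,β_r. ∎

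Theorem 6 and Lemma 7 show that, for rational ≺,

Ind_≺(R_β) ⟺ β refines an element of C(≺).  (3)

**Part 1.** Sufficiency follows from Theorem 6(c), because refinement is transitive. For necessity, apply (3) to both orders and to the rings R_β with β ∈ C(≺).

**Part 2.** Orders with the same r and ρ are equivalent by Theorem A. Conversely, let ≺ and ≺′ be equivalent rational orders. Part 1 gives r ≥ r′ and r′ ≥ r. A refinement with the same number of parts is an equality, so C(≺) = C(≺′). Lemma 3(c) then gives ρ = ρ′.

To count the classes, let N_{ij} be the number of z ∈ Z with I(z) = [i,j]. By (1), the arrays N and ρ determine each other. The matrix N is an upper triangular r×r matrix over ℕ with positive diagonal and sum of entries n. We show that every such matrix occurs.

Given N, take a set Z of n symbols and attach the interval [i(z),j(z)] = [i,j] to exactly N_{ij} of them. List Z so that j(z) is nondecreasing, and so that the first symbol with j(z) = t has interval [t,t]. Call this symbol z_t. Order the ℚ-vector space with basis Z lexicographically according to the list. Put

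e_z = z if z ∈ {z₁,…,z_r}, and e_z = z + z_{i(z)} otherwise.

The e_z form a basis of positive vectors. Taking it as the standard basis gives a rational monomial order. The level of e_z is the position of z_{i(z)} in the list. Hence

U_t = span{z : i(z) ≥ t} and D_t = span{z : j(z) ≥ t},

so this order has matrix N.

For fixed r, choosing N amounts to distributing n−r units among r(r+1)/2 entries. This gives the stated formula.

**Part 3.** For any monomial order ≺, let v be the valuation on ℚ(X₁,…,Xₙ) that sends a nonzero polynomial to the exponent of its least monomial. Its value group is (ℤⁿ,≺). Its valuation ring V_≺ satisfies Ind_≺ by Proposition 1.

Suppose a is a ≺′-independent sequence in V_≺. Then all a_i are nonzero. If m′ ≻′ m, then a^m is not a multiple of a^{m′}, so v(a^{m′}) ≻ v(a^m). Thus u ↦ Σ u_i v(a_i) is an order embedding (ℚⁿ,≺′) → (ℚⁿ,≺). By dimension, it is an isomorphism.

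Consequently, if Ind_≺ implies Ind_≺′, then the two orders lie in the same GLₙ(ℚ)-orbit. Rationality is constant on orbits, and orbits are countable. For n ≥ 2 there are continuum many monomial orders. Both assertions follow.

**Part 4.** As noted after Theorem A, lexicographic orders and graded rational orders have the stated properties. By Parts 2 and 3, an order equivalent to lex is rational with r = n. Its variables then have distinct levels, so it is lexicographic after a permutation. An order equivalent to a graded rational order is rational with r = 1, so it is graded. ∎

## 6. Polynomial rings and integral extensions

Write R[T] = R[T₁,…,T_k]. The next lemma belongs to the theory begun by Jaffard [J]. For finite-dimensional domains it is the prime-flag formula of Tran, Vo and Nguyen [TVN, Theorem 2.3]. We repeat the argument for arbitrary rings.

**Lemma 8.** *dim R[T] ≥ n+k if and only if R has a ladder whose type is a composition of n with all parts at most k+1.*

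*Proof.* Let (𝔭,𝔮,W) be a step of size b ≤ k+1. Choose y₁,…,y_{b−1} ∈ W with residues algebraically independent over κ(𝔮). For 0 ≤ l ≤ b−1, let 𝔔_l be the kernel of

R[T] → κ(𝔭)[T_{l+1},…,T_k],  T_i ↦ y_i for i ≤ l.

Then

𝔭[T] = 𝔔₀ ⊊ 𝔔₁ ⊊ … ⊊ 𝔔_{b−1} ⊊ 𝔮[T].

Indeed, if y_l = c′/c with c,c′ ∈ R and c ∉ 𝔭, then cT_l − c′ ∈ 𝔔_l ∖ 𝔔_{l−1}. The last inclusion follows from the independence of the residues, and it is strict because 𝔭 ≠ 𝔮.

A ladder as in the statement therefore gives a chain of length at least n ending at 𝔮_s[T]. Adjoining T₁,…,T_k one at a time lengthens the chain by k.

Conversely, take a chain of primes of length n+k in R[T]. For a prime 𝔓 of R[T] put

θ(𝔓) = trdeg(κ(𝔓)/κ(𝔓 ∩ R)) ∈ {0,…,k}.

Consider consecutive members 𝔓 ⊊ 𝔔 of the chain, with contractions 𝔭 ⊆ 𝔮.

If 𝔭 = 𝔮, then θ(𝔔) < θ(𝔓), and we put b = 0.

If 𝔭 ≠ 𝔮, choose a valuation ring W′ of κ(𝔓) dominating (R[T]/𝔓)_𝔔, and put W = W′ ∩ κ(𝔭). By (V2),

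θ(𝔔) ≤ trdeg(κ(W′)/κ(𝔮)) ≤ θ(𝔓) + trdeg(κ(W)/κ(𝔮)).

So (𝔭,𝔮,W) is a step of size b = 1 + max(0, θ(𝔔)−θ(𝔓)) ≤ k+1.

In both cases b ≥ 1 + θ(𝔔) − θ(𝔓). Summing along the chain, we see that these steps form a ladder of total size at least (n+k) − k = n. Shrinking or discarding steps makes the total exactly n. ∎

### Proof of Theorem C

For the block order ≺_β, the number r is the number of blocks and ρ_{ij} = β_i + … + β_j. Hence C(≺_β) = {β}. The set of compositions with all parts at most k+1 is closed under refinement. The equivalence in Theorem C now follows from Theorem 6 and Lemma 8.

A single order suffices in the following cases.

- If k = 0, use lex.
- If k ≥ n−1, use a graded rational order. Every composition of n has parts at most k+1 and refines (n).
- If k = n−2, compare first the total degree in X₁,…,X_{n−1}, then the degree in Xₙ, and break ties lexicographically. Here r = 2 and ρ₁₁ = ρ₂₂ = 1, so C(≺) consists of all compositions with two parts. Their refinements are exactly the compositions with all parts at most n−1.

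Now let 1 ≤ k ≤ n−3, and put K = k+1, so that 2 ≤ K ≤ n−2. Suppose that Ind_≺(R) is equivalent to dim R[T] ≥ n+k for all R. Then Ind_lex implies Ind_≺, so ≺ is rational by Theorem B(3).

By (3) and Lemmas 7 and 8, a composition of n refines an element of C(≺) exactly when all its parts are at most K. It follows that C(≺) is the set of all compositions of n with r parts, each at most K. It also follows that no composition with parts at most K has fewer than r parts. Therefore n > (r−1)K.

The composition (1,K,1,…,1) of n has at least three parts and refines some β ∈ C(≺). The part K cannot be merged with a neighbour, so β begins with (1,K) and r ≥ 3. Thus n ≤ 1 + (r−1)K, and so n = 1 + (r−1)K.

Every list of length r with one entry 1 and all other entries K therefore lies in C(≺). Hence ρ_{ij} ≤ 1 + (j−i)K for all i ≤ j. Consider the list of length r

(1, 2K−1, 1, K, …, K).

It has sum n, and its entries in positions i,…,j sum to at least 1 + (j−i)K. So it lies in C(≺). This contradicts 2K−1 > K. ∎

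### Proof of Corollary D

By Theorem 6, it suffices to show that R and S have ladders of the same types. All residue field extensions of R ⊆ S are algebraic.

Let (𝔓,𝔔,W′) be a step of S, and let 𝔭 and 𝔮 be the contractions of 𝔓 and 𝔔. They are distinct by incomparability. Put W = W′ ∩ κ(𝔭). By (V2), κ(W′) is algebraic over κ(W). So (𝔭,𝔮,W) is a step of the same size, and ladders contract from S to R.

Conversely, let (𝔭,𝔮,W) be a step of R, and let 𝔓 be any prime of S over 𝔭. Extend W to a valuation ring W′ of κ(𝔓). By integrality W′ contains S/𝔓, and its centre 𝔔 lies over 𝔮. Since κ(𝔔) is algebraic over κ(𝔮), the triple (𝔓,𝔔,W′) is a step of the same size. Using lying over at the start and going up between steps, we lift any ladder of R to S. ∎
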